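\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,hyperref,url}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Nielsen orbits in every rank]{Divisibility of Nielsen orbits in every rank}
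\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}Chen proved that a pair in $\SL_2(\bF_p)$ whose commutator is a Jordan block with eigenvalue $-1$ has a Nielsen orbit of size divisible by $p$. We prove the same for absolutely irreducible pairs of $r\times r$ matrices whenever the commutator has a Jordan block longer than $r/2+1$, a bound that cannot be lowered in general. The theorem holds in every positive genus and has a counterpart for every simple algebraic group. In characteristic zero it says that the orbit is infinite. In positive genus, this settles the maximally unipotent case of the problem of classifying irreducible representations with finite mapping class group orbit.\end{abstract}

\maketitle

\section{Introduction}

Solutions in a group $G$ to the equation \begin{equation}\label{eq:comm}aba^{-1}b^{-1}=c\end{equation} describe $G$-local systems on a once-punctured torus with monodromy $c$ about the puncture. The Nielsen moves $(a,b)\mapsto(a,ba)$ and $(a,b)\mapsto(ab,b)$ take solutions to solutions. Their orbits on pairs up to simultaneous conjugation are called Nielsen orbits.

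The definition extends to other surfaces. Throughout, fix $g\geq 1$ and $n\geq 1$, and let $\Sigma$ be an oriented surface of genus $g$ with one boundary circle and $n-1$ punctures. Its fundamental group $\pi$, based on the boundary, is free on generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g,\gamma_2,\dots,\gamma_n$, and the boundary loop is \[\partial=[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,\gamma_2\cdots\gamma_n.\] Let $\Gamma$ be the group of mapping classes that fix the boundary and the punctures pointwise. It acts on $\pi$ and fixes $\partial$. By the \emph{orbit} of a homomorphism $\rho\colon\pi\to G$ we mean the $\Gamma$-orbit $\cO$ of its $G$-conjugacy class. This is also its orbit under the pure mapping class group of the $n$-punctured surface, and for $g=n=1$ it is a Nielsen orbit.

For finite $G$, orbits index the components of Hurwitz spaces. For $G=\GL_r(\bC)$, finite orbits correspond to algebraic isomonodromic deformations, and their classification is an open problem; see Litt's survey \cite{litt}. The answer is known in rank two, where it builds on work of Dubrovin and Mazzocco \cite{DM}, and when the rank is small compared with the genus.

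\begin{theorem}[Biswas--Gupta--Mj--Whang \cite{BGMW}, Landesman--Litt \cite{LL}]\label{thm:known}Let $\rho\colon\pi\to\GL_r(\bC)$ be irreducible with finite orbit. If $r=2$ and $\det\rho=1$, then $\rho$ has finite image, or else $g=1$ and $\rho$ is dihedral. If $r<\sqrt{g+1}$, then $\rho$ has finite image.\end{theorem}

Over a finite field every orbit is finite, and one asks instead how small an orbit can be. Here the basic result is a congruence.

\begin{theorem}[Chen \cite{chen}]\label{thm:chen}Let $p\geq 5$ be prime. If $a,b\in\SL_2(\bF_p)$ solve (\ref{eq:comm}) with $c$ a nonscalar matrix of trace $-2$, then their Nielsen orbit has size divisible by $p$.\end{theorem}

The traces of $a$, $b$, and $ab$ then form a Markoff triple mod $p$. Together with the work of Bourgain, Gamburd, and Sarnak \cite{BGS}, Theorem \ref{thm:chen} shows that the Markoff graph is connected for large $p$. Martin \cite{martin} found an elementary proof of the congruence, which de Courcy-Ireland, Litman, and Mizuno \cite{CLM} carried over to other cubic surfaces. Chen \cite{chen2} has since shown that every generating pair of $\SL_2(\bF_p)$ has an orbit of size at least $p$. With a theorem of Kingsbury-Neuschotz \cite{KN}, this classifies those orbits for large $p$.

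These results all concern rank two. The congruence in \cite{chen} is stated for every finite group, but its modulus is reduced by automorphisms of degenerate covers, and the general bounds given there require $c$ to account for most of a Sylow subgroup. For $3\leq r\leq p$, a unipotent Jordan block in $\SL_r(\bF_p)$ has order $p$, while a Sylow $p$-subgroup has order $p^{r(r-1)/2}$. This leaves the maximally unipotent case of both problems.

\begin{question}\label{q:main}Let $\rho$ be absolutely irreducible of rank $r\geq 3$, with $\rho(\partial)$ a single Jordan block. In characteristic $0$, must its orbit be infinite? Over a finite field of characteristic $p$, must its orbit have size divisible by $p$?\end{question}

We answer both parts affirmatively, under a weaker hypothesis. From now on $k$ is an algebraically closed field of any characteristic. Call a Jordan block of size $m$ in an $r\times r$ matrix \emph{long} if $m>r/2+1$ or $m=r=2$.

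\begin{theorem}\label{thm:main}Let $\rho\colon\pi\to\GL_r(k)$ be irreducible, and suppose that $\rho(\partial)$ has a long Jordan block. If the orbit $\cO$ of $\rho$ is finite, then $|\cO|=0$ in $k$.\end{theorem}

The same conclusion holds for regular unipotent elements in all Lie types, again with no restriction on the characteristic.

\begin{theorem}\label{thm:simple}Let $G$ be a simple algebraic group of adjoint type over $k$. Suppose that $\rho\colon\pi\to G$ has image in no Borel subgroup and that $\rho(\partial)$ is regular unipotent. If the orbit $\cO$ of $\rho$ is finite, then $|\cO|=0$ in $k$.\end{theorem}

If conjugation is restricted to a subgroup containing the image of $\rho$, the resulting orbit maps onto $\cO$ with fibers of equal size. So the divisibility passes to the finite groups of Lie type, twisted or not. Beyond genus one, much shorter blocks suffice.

\begin{theorem}\label{thm:gaps}Let $g\geq 2$, and let $\rho\colon\pi\to\GL_r(k)$ be irreducible with finite orbit $\cO$. Fix $\lambda\in k^\times$ and $j\geq 1$. Suppose that, among the Jordan blocks of $\rho(\partial)$ with eigenvalue $\lambda$, none has size $j$ and exactly $e$ have size greater than $j$. Then $e|\cO|=0$ in $k$. In particular, in characteristic $0$ the set of block sizes for each eigenvalue has the form $\{1,2,\dots,m\}$.\end{theorem}

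These theorems restrict how varieties can degenerate over a general curve. A local system is \emph{of geometric origin} if, on a dense Zariski open set, it is a summand of $R^if_*\bC$ for a smooth projective morphism $f$.

\begin{corollary}\label{cor:geom}Let $C$ be a very general complex curve of genus $g\geq 1$ with $n$ punctures.
\begin{enumerate}
\item No local system on $C$ of geometric origin and rank at least $2$ has a single Jordan block as its monodromy about a puncture.
\item If $g\geq 2$ and $f\colon Y\to C$ is a smooth projective family of $d$-folds with $d\geq 1$ and $h^{d,0}=1$, then no monodromy of $R^df_*\bC$ about a puncture has a Jordan block of size $d+1$. That is, Calabi--Yau families over $C$ have no maximal degenerations.
\end{enumerate}\end{corollary}

We do not classify the finite orbits whose Jordan blocks are shorter. They exist, and they show that the threshold in Theorem \ref{thm:main} is exact for $r=4$ and within one of the truth for every even $r$. They also show that Theorem \ref{thm:gaps} fails in genus one.

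\begin{proposition}\label{prop:sharp}Let $g=n=1$. For each $m\geq 2$, there is an irreducible $\rho\colon\pi\to\GL_{2m}(\bC)$ with finite orbit for which $\rho(\partial)$ has a Jordan block of size $m$. There is also one of rank $4$ with a block of size $3$.\end{proposition}

As in Martin's argument \cite{martin}, we attach weights in $k$ to the points of an orbit and total them in two ways. His weights are rational functions of three traces. Ours come from an additive character of the centralizer of $\rho(\partial)$, and their total is a transfer homomorphism. The elements on which the character has to vanish play the role of the cuspidal automorphisms in \cite{chen}. The main point is that irreducibility forces this vanishing, however many such elements there are. For $g\geq 2$ we can use instead that the boundary twist is a product of commutators, an idea familiar from the proof that Dehn twists act quasi-unipotently \cite{AS}. The condition on block sizes in Theorem \ref{thm:gaps} is the one that describes reachable nilpotent matrices \cite{panyushev}.

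\section{Proof of Theorem \ref{thm:main}}

Two elements of $\Gamma$ will be used. The first, $\tau$, is a Dehn twist about a nonseparating curve. It sends $\beta_1$ to $\beta_1\alpha_1$ and fixes the other generators. The second, $\delta$, is a twist about the boundary, and it acts by $\gamma\mapsto\partial\gamma\partial^{-1}$. We need two standard facts about them.

First, the conjugates of $\tau$ generate $\Gamma$. Indeed, twists about nonseparating curves are conjugate to one another, and they generate $\Gamma$ when $n=1$ \cite[Chapters 3 and 4]{FM}. The general case follows by induction from the Birman exact sequence, since the fundamental group of a surface of positive genus is generated by nonseparating simple loops, and pushing a point around such a loop is a quotient of two nonseparating twists.

Second, $\delta\in[\Gamma,\Gamma]$ when $g\geq 2$. Indeed, the abelianization of $\Gamma$ is trivial for $g\geq 3$ and is $\bZ/10\bZ$ for $g=2$, just as for the closed surface \cite[Section 5]{korkmaz}. The surjection onto the mapping class group of the closed surface is therefore an isomorphism on abelianizations, and it kills $\delta$.

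\begin{lemma}\label{lem:sum}Let $G$ be a group, let $\cO$ be a finite orbit, and let $c$ be the value at $\partial$ of one of its representatives. Let $X$ be the set of $\rho\colon\pi\to G$ with class in $\cO$ and $\rho(\partial)=c$. Let $\ell\colon C_G(c)\to(k,+)$ be a homomorphism that vanishes on the centralizer of $\rho(\pi)$ for all $\rho\in X$. If $g=1$, suppose also that $\ell(z)=0$ whenever \begin{equation}\label{eq:cycle}\rho\circ\tau^w=z\rho z^{-1}\end{equation} for some $\rho\in X$ and $w\geq 0$. Then $|\cO|\,\ell(c)=0$.\end{lemma}

\begin{proof}Choose a representative $\rho_x\in X$ for each $x\in\cO$. Given $\phi\in\Gamma$, let $x\phi$ be the class of $\rho_x\circ\phi$, and write $\rho_x\circ\phi=z\rho_{x\phi}z^{-1}$. Evaluating at $\partial$ shows that $z\in C_G(c)$. Since $z$ is unique up to the centralizer of $\rho_{x\phi}(\pi)$, the weight $y(x,\phi)=\ell(z)$ is well defined. Composing with a second mapping class $\psi$ gives \begin{equation}\label{eq:cocycle}y(x,\phi\psi)=y(x,\phi)+y(x\phi,\psi).\end{equation} As $\phi$ permutes $\cO$, the total weight \[Y(\phi)=\sum_{x\in\cO}y(x,\phi)\] is a homomorphism from $\Gamma$ to $(k,+)$.

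We have $\rho_x\circ\delta=c\rho_xc^{-1}$ for all $x$, so $Y(\delta)=|\cO|\,\ell(c)$. If $g\geq 2$, this vanishes because $\delta\in[\Gamma,\Gamma]$. If $g=1$, split $\cO$ into cycles of $\tau$. By (\ref{eq:cocycle}), a cycle of length $w$ through $x$ contributes $y(x,\tau^w)$ to $Y(\tau)$, and this is $0$ by hypothesis. So $Y$ vanishes on $\tau$, hence on its conjugates, hence on $\delta$.\end{proof}

Put $a=\rho(\alpha_1)$ and $b=\rho(\beta_1)$. Then (\ref{eq:cycle}) says that $z$ commutes with the image of every generator other than $\beta_1$, and that $zbz^{-1}=ba^w$. The last equation can be written as \begin{equation}\label{eq:commute}b^{-1}zb=a^wz.\end{equation} In particular, $z$ commutes with its conjugate $b^{-1}zb$. To exploit this we need a fact about commuting nilpotent elements.

\begin{lemma}\label{lem:local}Let $A$ be a commutative $k$-algebra generated by nilpotent elements $s$ and $t$, and let $\fm=(s,t)$. Suppose that $t^d\neq 0$ and $\dim A/\fm^{d+1}\leq 2d$ for some $d\geq 1$. Then there is $u\in\{s,t\}$ such that $\fm^i=u^iA$ for all $i\geq d$.\end{lemma}

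\begin{proof}By Nakayama's lemma, $\fm^j/\fm^{j+1}\neq 0$ for $0\leq j\leq d$. The dimensions add up to at most $2d$, so $\fm^j/\fm^{j+1}$ is a line for some $j$ with $1\leq j\leq d$.

Suppose $t^j\in\fm^{j+1}$. Among the monomials $t^is^{j-i}$ that span the line, take the one with $i$ largest, so that $i<j$. Then $t\cdot t^is^{j-i}=s\cdot t^{i+1}s^{j-i-1}\in\fm^{j+2}$, which gives $t\fm^j\subseteq\fm^{j+2}$. In the same way, $s^j\in\fm^{j+1}$ implies $s\fm^j\subseteq\fm^{j+2}$. If both occurred, we would have $\fm^{j+1}=\fm^{j+2}$, hence $\fm^{j+1}=0$ and $t^j=0$, which is false.

So $\fm^j=u^jA$ for some $u\in\{s,t\}$. Finally, if $\fm^i=u^iA$ with $i\geq 1$, then $\fm^{i+1}=u^i\fm\subseteq u\fm^i=u^{i+1}A$.\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]Let the long block of $c=\rho(\partial)$ have size $m$ and eigenvalue $\lambda$. Let $V\subseteq k^r$ be the generalized $\lambda$-eigenspace, and put $t=\lambda^{-1}c-1$ on $V$. Any other block has size at most $r-m\leq m-2$, so $Q=t^{m-2}V$ is free of rank one over $k[t]/(t^2)$. Each $z\in\GL_r(k)$ that commutes with $c$ preserves $Q$ and acts on it by a unit of this ring. Define $\zeta\in k^\times$ and $\ell(z)\in k$ by \begin{equation}\label{eq:ell}z|_Q=\zeta\,(1+\ell(z)\,t).\end{equation} Then $\ell$ is a homomorphism and $\ell(c)=1$. It vanishes on scalars, and so on the centralizer of any irreducible representation with boundary value $c$. By Lemma \ref{lem:sum}, it is enough to show that (\ref{eq:cycle}) cannot hold with $\rho$ irreducible, $\rho(\partial)=c$, and $\ell(z)\neq 0$. Suppose that it does.

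We claim that $z$ has a Jordan block of size at least $m$ with eigenvalue $\zeta$. If $m=r=2$, this is (\ref{eq:ell}). Otherwise $m\geq 3$ and $r\leq 2m-3$. Write $V=V'\oplus V''$, where $V'$ is the generalized $\zeta$-eigenspace of $z$ and $V''$ is the sum of the others. Both summands are stable under $t$, and $Q\subseteq V'$, so $t^{m-2}V''=0$. Hence there is $v\in V'$ with $t^{m-1}v\neq 0$. Put $s=\zeta^{-1}z-1$ on $V'$, and let $A=k[s,t]/\Ann(v)$. Since $A\cong Av$ and $\fm^{m-1}\neq 0$, \[\dim A/\fm^{m-1}\leq r-1\leq 2(m-2).\] Apply Lemma \ref{lem:local} with $d=m-2$. If $u=s$, then $s^{m-1}A=\fm^{m-1}\neq 0$. If $u=t$, then by (\ref{eq:ell}) the element $s-\ell(z)t$ annihilates $t^{m-2}A=\fm^{m-2}$, and so $s^{m-1}=\ell(z)^{m-1}t^{m-1}\neq 0$ in $A$. Either way $s^{m-1}v\neq 0$, proving the claim.

Let $M\geq m$ be the size of this block. Then $r\leq 2M-2$, so every other block of $z$ is shorter. Thus $(z-\zeta)^{M-1}$ maps the generalized $\zeta$-eigenspace of $z$ in $k^r$ onto a line $L$. Every matrix that commutes with $z$ preserves $L$. The line obtained in the same way from $z'=b^{-1}zb$ is $b^{-1}L$.

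We show that the two lines agree. By (\ref{eq:commute}), $z$ and $z'$ commute, so $k^r$ is the direct sum of their joint generalized eigenspaces. At most one summand has dimension at least $M$, so the blocks of size $M$ of $z$ and $z'$ occur in the same summand $W$. On $W$, the operators $t_1=z-\zeta$ and $s_1=z'-\zeta$ satisfy $t_1^M=s_1^M=0$, and their $(M-1)$st powers have images $L$ and $b^{-1}L$. Choose $v_1\in W$ outside the kernels of both of these powers. The algebra $k[s_1,t_1]/\Ann(v_1)$ has dimension at most $r\leq 2(M-1)$, so Lemma \ref{lem:local} applies to it with $d=M-1$. It shows that $\fm^M=0$ and that $\fm^{M-1}$ is principal, hence one-dimensional. Therefore $t_1^{M-1}v_1$ and $s_1^{M-1}v_1$ are proportional, which means $L=b^{-1}L$.

So $b$ preserves $L$. The images of the remaining generators preserve $L$ too, as they commute with $z$. This contradicts the irreducibility of $\rho$.\end{proof}

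\section{Proof of Theorem \ref{thm:simple}}

\begin{proof}Let $B=TU$ be a Borel subgroup containing $c=\rho(\partial)$, with $T$ a maximal torus and $U$ the unipotent radical. Let $U_i$ be generated by the root subgroups of height at least $i$. The simple roots $\mu$ give homomorphisms $x_\mu\colon U\to(k,+)$, which are coordinates on $U/U_2$. By Steinberg \cite[Section 3]{steinberg}, an element of $U$ is regular if and only if all its coordinates $x_\mu$ are nonzero, and in that case $B$ is the only Borel subgroup containing it. Since $B$ is its own normalizer, it contains the centralizer of each regular element of $U$.

Let $z\in C_G(c)$. Then $z\in B$, and its image in $T$ fixes the class of $c$ in $U/U_2$. That image is therefore killed by every simple root, and it is trivial because $G$ is adjoint. So $z\in U$. If $\mu$ and $\nu$ are adjacent in the Dynkin diagram, then the structure constant $N_{\mu\nu}$ is $\pm1$, because $\mu-\nu$ is not a root. By Chevalley's commutator formula, the $(\mu+\nu)$-coordinate of $[z,c]=1$ in $U_2/U_3$ is \[\pm\bigl(x_\mu(z)x_\nu(c)-x_\nu(z)x_\mu(c)\bigr)=0.\] The diagram is connected, so $\ell(z)=x_\mu(z)/x_\mu(c)$ does not depend on $\mu$. This defines a homomorphism on $C_G(c)$ with $\ell(c)=1$, and $z$ is regular whenever $\ell(z)\neq 0$.

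Now suppose that (\ref{eq:cycle}) holds with $\rho\in X$, $w\geq 0$, and $\ell(z)\neq 0$. The images of the generators other than $\beta_1$ centralize $z$, so they lie in $B$. By (\ref{eq:commute}) we then have $b^{-1}zb\in B$, that is, $z\in bBb^{-1}$. As $z$ is regular, $bBb^{-1}=B$, and so $b\in B$. Thus $\rho(\pi)\subseteq B$, which is impossible because all members of $X$ have conjugate images. The case $w=0$ covers the centralizer of $\rho(\pi)$, so both hypotheses of Lemma \ref{lem:sum} hold, and $|\cO|=0$ in $k$.\end{proof}

\section{Proof of Theorem \ref{thm:gaps} and Corollary \ref{cor:geom}}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]Let $V$ be the generalized $\lambda$-eigenspace of $c=\rho(\partial)$, put $t=\lambda^{-1}c-1$ on $V$, and let $Q=t^{j-1}V/t^{j+1}V$. Blocks of size less than $j$ contribute nothing to $Q$, and each block of size greater than $j$ contributes a copy of $k[t]/(t^2)$. So $Q$ is free of rank $e$ over this ring. For $z$ commuting with $c$, write \[\det\nolimits_{k[t]/(t^2)}(z|_Q)=\zeta\,(1+\ell(z)\,t),\qquad \zeta\in k^\times.\] Then $\ell$ is a homomorphism that vanishes on scalars, and $\ell(c)=e$. Schur's lemma and Lemma \ref{lem:sum} give $e|\cO|=0$.\end{proof}

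For the remaining proofs we use the following standard fact; see \cite[Section 2.1]{LL}. If a family of $n$-pointed curves over a smooth connected variety $S$ dominates $\cM_{g,n}$, then $\pi_1(S)$ has image of finite index in the pure mapping class group. Consequently, a local system on the total space of the punctured family has finite orbit when restricted to a fiber.

\begin{proof}[Proof of Corollary \ref{cor:geom}]Take $C$ outside every proper subvariety of $\cM_{g,n}$ defined over $\overline{\bQ}$. Let $f$ be a smooth projective morphism to a dense open set $C'\subseteq C$. Spread out $C$, $C'$, and $f$ to families over a smooth connected $\overline{\bQ}$-variety $S$, which then dominates $\cM_{g,n}$. After shrinking $S$, the family of pairs $(C,C')$ is topologically locally trivial. By Deligne \cite[Section 4.2]{deligne}, $R^if_*\bC$ is semisimple on $C'$. It extends over the family, so $\pi_1(S(\bC))$ permutes the isomorphism classes of its irreducible summands and preserves the set of those that extend to $C$. Hence every local system of geometric origin on $C$ is a sum of irreducible ones with finite orbit.

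A semisimple local system with a single Jordan block at a puncture is irreducible, so (1) follows from Theorem \ref{thm:main}.

For (2), consider Schmid's limit mixed Hodge structure \cite{schmid} on $H^d$ at a puncture. Its Hodge types $(i,j)$ satisfy $i,j\leq d$, and $\dim F^d=1$. The numbers of Jordan blocks of sizes $d+1$ and $d$ are the dimensions of $\Gr^W_{2d}$ and $\Gr^W_{2d-1}$. The first space has type $(d,d)$, and the second has types $(d,d-1)$ and $(d-1,d)$ in equal dimensions. Each contributes to $F^d$ if it is nonzero. So if there is a block of size $d+1$, there is none of size $d$. The irreducible summand containing the block of size $d+1$ would then contradict Theorem \ref{thm:gaps} with $j=d$.\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}

\begin{proof}We pull back a hypergeometric local system, as in Doran's construction of algebraic isomonodromic deformations \cite{doran}, and then descend along an isogeny. For $\kappa\in\bC^\times$, put \[J=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\\kappa&-1\end{pmatrix}.\] Then $R^2=1$, and $JR$ is nonscalar with trace $\kappa$ and determinant $-1$. The unipotent matrices $J$ and $RJR$ do not commute, so every subgroup of finite index in $\langle J,R\rangle$ has Zariski closure containing $\SL_2$. Let $\cH$ be the local system on $\bP^1\setminus\{0,1,\infty\}$ with monodromies $J$, $R$, and $(JR)^{-1}$ about $\infty$, $1$, and $0$.

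Consider the Legendre family $E_s\colon y^2=x(x-1)(x-s)$, where $s\neq 0,1$, with origin $O$ and $2$-torsion section $P=(0,0)$. Since $x-1$ vanishes to order two along the section $(1,0)$, the pullback $x^*\cH$ extends across that section. It gives a local system $\cW$ on the complement of $O$ and $P$ in the total space. On a fiber, its monodromy group has finite index in $\langle J,R\rangle$, and its monodromies about $O$ and $P$ are conjugate to $J^2$ and $(JR)^{-2}$. Let $\cW'$ be the pullback of $\cW$ under translation by $P$. Dividing by this translation yields a nonisotrivial family of once-punctured elliptic curves $E_s/\langle P\rangle$. Any local system on the total space of this family has finite orbit on a fiber.

First take $\kappa=1$ and push $\Sym^{m-1}\cW$ forward to the quotient. On a fiber, $\Sym^{m-1}\cW$ and $\Sym^{m-1}\cW'$ are irreducible. They are not isomorphic, because the monodromy about $O$ is a unipotent block of size $m$ for the first and is diagonalizable for the second. By Mackey's criterion the pushforward is irreducible. It has rank $2m$, and its monodromy about the puncture is the direct sum of these two matrices.

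Now take $\kappa=2\sqrt{-1}$, so that $(JR)^{-2}$ is a Jordan block with eigenvalue $-1$. By exchanging the factors, $\cW\otimes\cW'$ descends to the quotient, and its monodromy about the puncture has blocks of sizes $3$ and $1$. Write $\ad$ for trace-zero endomorphisms. On a fiber, $\cW\otimes\cW'$ is semisimple, and its endomorphisms are the invariants of $(1\oplus\ad\cW)\otimes(1\oplus\ad\cW')$. So it is irreducible unless the irreducible, self-dual local systems $\ad\cW$ and $\ad\cW'$ are isomorphic on the fiber.

If they were, then on the total space they would differ by a rank one local system from the base, whose cube is trivial by taking determinants. Restrict to a curve $x=x_0$ with $x_0\neq 0,1$. There $\ad\cW$ is trivial, so $\ad\cW'$ would have finite monodromy. But translation by $P$ sends $x$ to $s/x$. On this curve, $\ad\cW'$ is therefore the pullback of $\ad\cH$ by the nonconstant function $s/x_0$, and its monodromy is infinite. Hence the rank $4$ local system is irreducible.\end{proof}

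\end{document}
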